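\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{examp}[lem]{Example}
\newtheorem{rem}[lem]{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Wp}{\mathcal{W}_p}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

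\title[Wasserstein cutoff beyond dissipativity and moments]{Wasserstein cutoff for nonlinear Langevin systems with small L\'evy noise: beyond dissipativity and beyond the moments of the noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove window cutoff, and characterize profile cutoff, in the Wasserstein distance $\Wp$ for differential equations with a globally attracting, linearly stable equilibrium and small L\'evy noise. The noise may be degenerate and multiplicative. The theorem of Barrera, H\"ogele and Pardo requires a strongly monotone drift, additive noise and $p<p_*$, where $p_*$ is the order of a finite moment of the noise. We replace monotonicity by a Lyapunov condition of order $\kappa\in[0,1]$ at infinity and obtain cutoff for all $p\le p_*+\kappa-1$, endpoint included. For drifts of growth $\kappa$ this moment condition is necessary for the equilibrium to have a $p$-th moment. For superlinear drifts and additive noise we show that the restriction on $p$ disappears: for almost every initial point there is cutoff for \emph{every} $p>0$, however small $p_*$ is, with a polynomial error bound for $p\ge1$. Examples include kinetic Langevin equations with non-convex potentials, and the Fermi-Pasta-Ulam-Tsingou flow with Cauchy noise, whose profile we compute for all $p>0$.
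\end{abstract}
\maketitle

\section{\textbf{Introduction}}

We are interested in how solutions of the stochastic differential equation
\begin{equation}\label{eq:SDE}
\ud X^\e_t(x)=-b(X^\e_t(x))\,\ud t+\e\,\sigma(X^\e_{t-}(x))\,\ud L_t,\qquad X^\e_0(x)=x\in\RR^d,
\end{equation}
approach equilibrium when $\e>0$ is small. Throughout, $b:\RR^d\to\RR^d$ and $\sigma:\RR^d\to\RR^{d\times d}$ are locally Lipschitz, $\sigma$ is bounded, and $L$ is a L\'evy process in $\RR^d$ with triplet $(a,\Sigma,\nu)$. Neither $\sigma$ nor $L$ is assumed non-degenerate. The first two hypotheses concern the drift.

\begin{hyp}[Stability]\label{h:stab}
We have $b(0)=0$ and $X^0_t(y)\to0$ as $t\to\infty$ for every $y\in\RR^d$. Near $0$ the field $b$ is $\mathcal C^1$ and $|Db(y)-Q|\le C|y|^\beta$ for some $\beta>0$, where $Q=Db(0)$. The smallest real part $\lambda_1$ of an eigenvalue of $Q$ is positive.
\end{hyp}

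\begin{hyp}[Confinement of order $\kappa$]\label{h:conf}
There are $\kappa\in[0,1]$, $c,R>0$ and a nonnegative $V\in\mathcal C^2(\RR^d)$ such that
\[
V(y)\ge c|y|\quad\text{and}\quad \ip{b(y)}{\nabla V(y)}\ge cV(y)^\kappa\qquad\text{for }|y|\ge R.
\]
The first and second derivatives of $V$ along the subspace $\cE$ spanned by the ranges of all the matrices $\sigma(y)$ are bounded.
\end{hyp}

\noindent For instance, $V(y)=\sqrt{1+|y|^2}$ works if $\ip{b(y)}{y}\ge c|y|^{1+\kappa}$ for large $|y|$. On the noise we assume only the following.

\begin{hyp}[Moment]\label{h:mom}
$\int_{|z|>1}|z|^{p_*}\nu(\ud z)<\infty$ for some $p_*>0$.
\end{hyp}

\noindent A second group of results concerns drifts which bring the solution down from infinity.

\begin{hyp}[Superlinear drift]\label{h:super}
We have $\sigma=I$, $b\in\mathcal C^2$, and there are $k>1$ and $c,K_*>0$ with
\[
\ip{b(y)-b(y')}{y-y'}\ge c|y-y'|^{1+k}-K_*|y-y'|^2\qquad\text{for all }y,y'\in\RR^d.
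\]
\end{hyp}

\noindent Together with $b(0)=0$ this implies Hypothesis~\ref{h:conf} with $\kappa=1$. It does not imply monotonicity.

Let $\mu^\e$ be an invariant probability measure of \eqref{eq:SDE}. For $p\ge1$ we show that
\begin{equation}\label{eq:intro}
\Wp\big(X^\e_{\ft_\e+r}(x),\mu^\e\big)=\e\,\fq^{1-\ell}e^{-\fq r}\,|v(\ft_\e+r)|+o(\e),\qquad
\ft_\e=\frac{|\ln\e|}{\fq}+\frac{\ell-1}{\fq}\ln|\ln\e|,
\end{equation}
and we prove an analogue for $p<1$. The constants $\fq,\ell$ and the trigonometric polynomial $v$, which is bounded away from $0$, are read off from the deterministic orbit of $x$.

The closest earlier result is due to Barrera, H\"ogele and Pardo \cite[Theorems 1 and 2]{BHP}. To our knowledge it is still the most general Wasserstein cutoff theorem for nonlinear equations of this type. It assumes $\sigma=I$, $b\in\mathcal C^2$, $p<p_*$ and the dissipativity condition
\begin{equation}\label{eq:diss}
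\ip{b(y)-b(y')}{y-y'}\ge\delta|y-y'|^2\qquad\text{for all }y,y'\in\RR^d\text{ and some }\delta>0.
\end{equation}
These assumptions imply Hypotheses~\ref{h:stab} and~\ref{h:conf} with $\kappa=1$. We improve that result in three ways.
\begin{enumerate}
\item Condition \eqref{eq:diss} is removed, and the noise may be multiplicative. This admits non-convex potentials, second order equations and bounded drifts.
\item Cutoff holds for all $p\le p_*+\kappa-1$. The endpoint $p=p_*$ is new even under \eqref{eq:diss}, and the moment condition is sharp (Proposition~\ref{p:sharp}).
\item Under Hypothesis~\ref{h:super}, cutoff holds for almost every $x$ and all $p>0$, whatever the value of $p_*$. The two laws in \eqref{eq:intro} then need not have a $p$-th moment.
\end{enumerate}

Linear drifts with $\lambda_1>0$ were treated in Wasserstein distance in \cite{BHPlin}, and at fixed noise intensity in \cite{BH}. Both works assume that the noise has a moment of order $p$. In total variation, cutoff under \eqref{eq:diss} was proved in \cite{BJ} for Brownian noise and in \cite{BHPtv} for layered stable noise. Lee, Ramil and Seo \cite{LRS} went beyond \eqref{eq:diss} for the underdamped Langevin equation with Brownian noise, also in total variation. Some hyperbolicity is needed, since cutoff fails at a degenerate equilibrium \cite{BCJ}.

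Without \eqref{eq:diss}, the main difficulty is that one jump of size $1/\e$ can carry the solution to a region where trajectories separate. At the critical exponent such jumps contribute almost on the scale $\e$ that we want to resolve. We deal with this by a time-dependent Lyapunov function which vanishes along the deterministic orbit. It gives uniform integrability of the rescaled fluctuations, after which a local weak convergence argument suffices. For $p>p_*$ the fluctuations are in general not bounded in $L^p$. We then compare the solution with a translate of a \emph{stationary} solution driven by the same noise, so that the large jumps cancel.

Several ingredients come from earlier work. The time scale, the use of an $\omega$-limit set and the shift linearity of $\Wp$ are from \cite{BJ,BHPlin,BHP}. An adapted metric near the equilibrium is also used in \cite{LRS}, and the limit of the rescaled invariant measure was studied for Brownian noise in \cite{Ba}. The exponent $p_*+\kappa-1$ is known from moment bounds at fixed noise intensity; see Kulik and Pavlyukevich \cite{KP} and the references there. Monmarch\'e \cite{Mo} studies $L^p$ contraction of the synchronous coupling for non-dissipative diffusions; Lemma~\ref{l:contr} is a small noise statement of that kind. The optimality of mirror couplings for concave costs is due to Hsu and Sturm \cite{HS} in the Gaussian case.

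Section~\ref{s:main} states the results, Section~\ref{s:ex} gives examples and Section~\ref{s:proofs} proves the theorems. The appendices contain the Lyapunov estimates, the contraction estimate and the remaining auxiliary proofs.

\section{\textbf{Setting and main results}}\label{s:main}

Constants $c,C>0$ may change from line to line. They may depend on $x$, on the exponents and on the data of \eqref{eq:SDE}, but not on $\e$ or $t$.

\subsection{The Wasserstein distance without moments}
For $p>0$ put $\|Y\|_p=(\EE|Y|^p)^{1\wedge(1/p)}$. For two laws on $\RR^d$, let $\Wp\in[0,\infty]$ be the infimum of $\|Y-Y'\|_p$ over all their couplings $(Y,Y')$. We allow random vectors as arguments in place of their laws. No moments are needed for the triangle inequality, for invariance under a common translation, or for the scaling $\Wp(sY,sY')=|s|^{1\wedge p}\Wp(Y,Y')$. Define
\[
\Phi_p(u;Y)=\Wp(u+Y,Y),\qquad u\in\RR^d.
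\]

\begin{lem}[Shifts]\label{l:shift}
Let $Y$ be any random vector in $\RR^d$.
\begin{itemize}
\item[a)] $\Phi_p(0;Y)=0$ and $|\Phi_p(u;Y)-\Phi_p(u';Y)|\le|u-u'|^{1\wedge p}$.
\item[b)] If $p\ge1$, then $\Phi_p(u;Y)=|u|$.
\item[c)] If $Y_n\to Y$ in law, then $\Phi_p(\cdot\,;Y_n)\to\Phi_p(\cdot\,;Y)$ locally uniformly.
\item[d)] $\Phi_p(u;Y)/|u|^{1\wedge p}\to1$ as $|u|\to\infty$.
\item[e)] Let $p<1$ and let $Y$ have a radial density which is nonincreasing in the radius. With $Y^1$ the first coordinate of $Y$ and $g_p(s)=\operatorname{sgn}(s)|s|^p$,
\[
\Phi_p(u;Y)=\tfrac12\,\EE\big[g_p(2Y^1+|u|)-g_p(2Y^1-|u|)\big].
\]
\end{itemize}
\end{lem}

\noindent When $\EE|Y|^p<\infty$, item b) is \cite[Lemma 2.2]{BHPlin}. The lemma is proved in Appendix~\ref{a:aux}.

\subsection{Asymptotics of the deterministic flow}
Assume Hypothesis~\ref{h:stab}. For $\lambda'\in(0,\lambda_1)$ let $P$ be the positive definite solution of $P(Q-\lambda'I)+(Q-\lambda'I)^*P=I$, and put $|y|_P=\ip{Py}{y}^{1/2}$. Then $\ip{Py}{Qy}=\lambda'|y|_P^2+\frac12|y|^2$. Since $Db$ is continuous at $0$, there is $\rho>0$ with
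\begin{equation}\label{eq:local}
\ip{P(y-y')}{b(y)-b(y')}\ge\lambda'|y-y'|_P^2\qquad\text{for }|y|,|y'|\le3\rho.
\end{equation}
In particular $0$ is globally asymptotically stable, and it attracts compact sets uniformly.

\begin{lem}\label{l:flow}
Assume Hypothesis~\ref{h:stab} and let $x\ne0$. There are $\fq=\fq^x\ge\lambda_1$, $\ell=\ell^x\in\{1,\dots,d\}$, distinct real numbers $\theta_j$ and finitely many corresponding eigenvectors $v_j\in\mathbb C^d\setminus\{0\}$, with $Qv_j=(\fq-i\theta_j)v_j$, such that
\[
X^0_t(x)=t^{\ell-1}e^{-\fq t}\big(v(t)+o(1)\big)\quad\text{as }t\to\infty,\qquad v(t)=\sum_je^{i\theta_jt}v_j\in\RR^d,
\]
and $c\le|v(t)|\le C$ for all $t$. If $b\in\mathcal C^2$, then $\fq^x=\lambda_1$ for Lebesgue almost every $x$.
\end{lem}

\noindent This is classical in nature; compare \cite[Lemma B.2]{BJ}. Appendix~\ref{a:aux} gives a proof under our regularity assumptions. We set
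\[
\ft^x_\e=\frac{|\ln\e|}{\fq}+\frac{\ell-1}{\fq}\ln|\ln\e|,\qquad
\Lambda^x(r)=\fq^{1-\ell}e^{-\fq r},\qquad
\omega(x)=\overline{\{v(t):t\in\RR\}}.
\]
There are times $t_n\to\infty$ with $e^{i\theta_jt_n}\to1$ for all $j$. Hence $\omega(x)$ is also the set of accumulation points of $v(t)$ as $t\to\infty$.

\subsection{Main results}
Under Hypotheses~\ref{h:stab} and~\ref{h:mom} the integral
\[
\oO_\infty=\int_0^\infty e^{-Qs}\sigma(0)\,\ud L_s
\]
converges, because $\nu$ has a logarithmic moment at infinity \cite{SY}. We abbreviate $\Phi_p(u)=\Phi_p(u;\oO_\infty)$.

\begin{thm}[Window cutoff]\label{t:window}
Assume Hypotheses~\ref{h:stab} and~\ref{h:mom}. Let $x\ne0$ and $p>0$, and suppose that one of the following holds:
\begin{itemize}
\item[(A)] Hypothesis~\ref{h:conf} holds and $p\le p_*+\kappa-1$;
\item[(B)] Hypothesis~\ref{h:super} holds and $p\,(1-\lambda_1/\fq^x)<p_*$.
\end{itemize}
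Then for small $\e$ equation \eqref{eq:SDE} has global solutions and an invariant probability measure. For any choice of invariant probability measures $\mu^\e$,
\begin{equation}\label{eq:main}
\frac{\Wp(X^\e_{\ft^x_\e+r}(x),\mu^\e)}{\e^{1\wedge p}}=\Phi_p\big(\Lambda^x(r)\,v(\ft^x_\e+r)\big)+o(1)\qquad\text{as }\e\to0,
\end{equation}
uniformly for $r$ in bounded sets. In particular, for any window sizes $w_\e\to w>0$,
\begin{equation}\label{eq:window}
\lim_{r\to\infty}\limsup_{\e\to0}\frac{\Wp(X^\e_{\ft^x_\e+rw_\e}(x),\mu^\e)}{\e^{1\wedge p}}=0,\qquad
\lim_{r\to-\infty}\liminf_{\e\to0}\frac{\Wp(X^\e_{\ft^x_\e+rw_\e}(x),\mu^\e)}{\e^{1\wedge p}}=\infty.
\end{equation}
\end{thm}

\noindent By Lemma~\ref{l:flow}, for almost every $x$ the inequality in (B) holds for all $p>0$. We speak of \emph{profile cutoff} if the left side of \eqref{eq:main} has a limit $\mathcal P^x_p(r)$ for every $r\in\RR$.

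\begin{thm}[Profile cutoff]\label{t:profile}
Let the assumptions of Theorem~\ref{t:window} hold.
\begin{enumerate}
\item There is profile cutoff if and only if, for each $s>0$, the map $u\mapsto\Phi_p(su)$ is constant on $\omega(x)$. In that case $\mathcal P^x_p(r)=\Phi_p(\Lambda^x(r)u)$ for any $u\in\omega(x)$.
\item For every $p$, profile cutoff forces $\omega(x)$ to lie in a sphere centred at $0$. The converse holds if $p\ge1$, and then $\mathcal P^x_p(r)=\Lambda^x(r)|u|$. It also holds if $p<1$ and the law of $\oO_\infty$ is rotationally invariant.
\item The set $\omega(x)$ lies in a sphere centred at $0$ if and only if
\begin{equation}\label{eq:alg}
\sum_{(j,j'):\ \theta_j-\theta_{j'}=\vartheta}\ip{v_j}{v_{j'}}_{\mathbb C^d}=0\qquad\text{for every }\vartheta\ne0.
\end{equation}
\end{enumerate}
\end{thm}

\noindent Case (B) rests on the following estimate, which is uniform in time.

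\begin{thm}[Error bound for superlinear drifts]\label{t:rate}
Assume Hypotheses~\ref{h:stab}, \ref{h:mom} and~\ref{h:super}. Let $x\in\RR^d$, $p>0$ and $\lambda\in(0,\lambda_1)$. There are $C,\e_0>0$ such that for $\e\le\e_0$ the invariant probability measure $\mu^\e$ is unique and, with $\xi^\e\sim\mu^\e$,
\[
\Big|\Wp(X^\e_t(x),\mu^\e)-\Phi_p(X^0_t(x);\xi^\e)\Big|\le C\big(\e^{1\wedge(p_*/p)}e^{-\lambda t}\big)^{1\wedge p}\qquad\text{for all }t\ge1.
\]
For $p\ge1$ the term $\Phi_p(X^0_t(x);\xi^\e)$ equals $|X^0_t(x)|$.
\end{thm}

\noindent The moment condition in (A) cannot be relaxed if the equilibrium is to have a $p$-th moment.

\begin{prop}[Sharpness]\label{p:sharp}
Let $\sigma=I$, $\e>0$, $p>0$, and $|b(y)|\le C(1+|y|)^\kappa$ with $\kappa\in[0,1]$. If \eqref{eq:SDE} has an invariant probability measure with a finite $p$-th moment, then $\int_{|z|>1}|z|^{p+1-\kappa}\nu(\ud z)<\infty$.
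\end{prop}

\noindent Thus, for additive noise and drifts of growth $\kappa$ satisfying Hypotheses~\ref{h:stab} and~\ref{h:conf}, cutoff in $\Wp$ occurs as soon as some equilibrium has a $p$-th moment. We also obtain the asymptotics of the moments.

\begin{cor}[Moments cutoff]\label{c:mom}
In case (A), $\EE|\oO_\infty|^p<\infty$ and, uniformly for bounded $r$,
\[
\e^{-p}\,\EE|X^\e_{\ft^x_\e+r}(x)|^p=\EE\big|\Lambda^x(r)v(\ft^x_\e+r)+\oO_\infty\big|^p+o(1).
\]
\end{cor}

\begin{rem}
In case (A) we neither assume nor prove that $\mu^\e$ is unique. In case (B) we do not know the optimal range of $p$ on the null set where $\fq^x>\lambda_1$.
\end{rem}

\section{\textbf{Examples}}\label{s:ex}

\begin{examp}[Power potentials and the Fermi-Pasta-Ulam-Tsingou flow]
Let $\sigma=I$ and $b(y)=(1+|y|^2)^{(k-1)/2}y$ with $k\ge0$. Let $L$ be isotropic $\alpha$-stable, $\EE e^{i\ip{z}{L_1}}=e^{-|z|^\alpha}$ with $\alpha\in(0,2)$. Here $Q=I$, so for every $x\neq0$ we have $\fq=\ell=1$, $\ft^x_\e=|\ln\e|$, and $v$ is constant.

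If $k\le1$, Hypothesis~\ref{h:conf} holds with $\kappa=k$, and there is profile cutoff for $0<p<\alpha+k-1$. For all other $p$, no invariant probability measure has a $p$-th moment. Condition \eqref{eq:diss} fails when $k<1$.

If $k>1$, then $Db(y)\ge|y|^{k-1}I$, which gives Hypothesis~\ref{h:super}. So there is profile cutoff for all $x\ne0$, all $\alpha$ and \emph{all} $p>0$. The results of \cite{BHP} cover only $p<\alpha$.

The value $k=3$ is the Fermi-Pasta-Ulam-Tsingou flow. The quantity $e^{2t}|X^0_t|^2/(1+|X^0_t|^2)$ is conserved, so $v=x/\sqrt{1+|x|^2}$. The law of $\oO_\infty$ is that of $\alpha^{-1/\alpha}L_1$, a mixture of centred isotropic Gaussians, so Lemma~\ref{l:shift}.e) applies. For Cauchy noise ($\alpha=1$) we obtain, with $s=e^{-r}|x|/\sqrt{1+|x|^2}$,
\[
\mathcal P^x_p(r)=s\quad\text{for }p\ge1,\qquad\qquad
\mathcal P^x_p(r)=\frac{\operatorname{Im}\big((2+is)^p\big)}{\sin(\pi p/2)}\quad\text{for }0<p<1.
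\]
Indeed, $\operatorname{Im}(w^p)/\sin(\pi p/2)$ is the Poisson extension of $g_p$ from the imaginary axis to the right half-plane, and $2\oO^1_\infty$ is Cauchy with scale $2$. The explicit form of the profile for $\alpha\le1$ was left open in \cite[Example 3.1]{BHP}.
\end{examp}

\begin{examp}[Kinetic Langevin equation with a non-convex potential]
For $y=(y_1,y_2)\in\RR^n\times\RR^n$ and $\gamma>0$ let $b(y)=(-y_2,\ \gamma y_2+\nabla\cU(y_1))$, and let the noise act only on the velocity $y_2$. Suppose that $\cU\in\mathcal C^3$ is nonnegative, that $0$ is its only critical point, that $D^2\cU(0)$ is positive definite, and that $\ip{y_1}{\nabla\cU(y_1)}\ge c(\cU(y_1)+|y_1|^2)$ for large $|y_1|$.

The eigenvalues $\zeta$ of $Q$ solve $\zeta^2-\gamma\zeta+h=0$, where $h>0$ is an eigenvalue of $D^2\cU(0)$. So $\lambda_1>0$, and LaSalle's principle applied to the energy gives Hypothesis~\ref{h:stab}. The function
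\[
F=1+\cU(y_1)+\tfrac12|y_2|^2+\tfrac\gamma2\ip{y_1}{y_2}+\tfrac{\gamma^2}4|y_1|^2
\]
satisfies $F\ge c|y|^2$ and $\ip{b}{\nabla F}=\frac\gamma2\big(|y_2|^2+\ip{y_1}{\nabla\cU(y_1)}\big)\ge cF-C$. The first and second $y_2$-derivatives of $V=\sqrt F$ are bounded, so Hypothesis~\ref{h:conf} holds with $\kappa=1$. Theorems~\ref{t:window} and~\ref{t:profile} therefore apply for every friction $\gamma>0$ and all $p\le p_*$. Condition \eqref{eq:diss} never holds here, since $\ip{b(y_1,0)}{(y_1,0)}=0$.
\end{examp}

\begin{examp}[Resonant frequencies]
Suppose the only coincidences among the nonzero differences $\theta_j-\theta_{j'}$ are those forced by the symmetry $\theta\mapsto-\theta$. Then \eqref{eq:alg} says that the $v_j$ are orthogonal, which is the normal growth condition of \cite{BHP}. Under resonance, orthogonality is not necessary. Take frequencies $\pm1,\pm3$ in $\RR^4$ and
\[
v(t)=\operatorname{Re}\big(e^{it}(-3,-3i,8,4i)+e^{3it}(4,4i,0,0)\big).
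\]
The two vectors and their conjugates are linearly independent, so this $v$ is realized by a linear drift. They are not orthogonal, yet $|v(t)|^2=65$ for all $t$.
\end{examp}

\section{\textbf{Proofs of the main results}}\label{s:proofs}

We write $\vp_t=X^0_t(x)$ and $D^\e_t=(X^\e_t(x)-\vp_t)/\e$. The vector $\xi^\e$ has law $\mu^\e$ and is independent of $L$.

\subsection{The first order approximation}
The global part of the argument is the next proposition, which is proved in Appendix~\ref{a:lyap}.

\begin{prop}\label{p:ui}
Assume Hypotheses~\ref{h:stab}, \ref{h:conf} and~\ref{h:mom}, and let $0<p\le p_*+\kappa-1$ and $x\in\RR^d$. For small $\e$, equation \eqref{eq:SDE} has global solutions and an invariant probability measure. Let $\mathcal Z_\e$ consist of the vectors $D^\e_t$ with $0\le t\le|\ln\e|^2$, and of the vectors $\xi^\e/\e$ for all invariant probability measures $\mu^\e$. Then
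\[
\limsup_{\e\to0}\sup_{Z\in\mathcal Z_\e}\EE|Z|^p<\infty,\qquad
\lim_{K\to\infty}\limsup_{\e\to0}\sup_{Z\in\mathcal Z_\e}\EE\big[|Z|^p\ind_{\{|Z|>K\}}\big]=0.
\]
\end{prop}

\begin{prop}\label{p:first}
Under the same assumptions, let $\e_n\to0$ and $t_n\to\infty$ with $t_n\le|\ln\e_n|^2$. Then $\EE|\oO_\infty|^p<\infty$, and both $D^{\e_n}_{t_n}$ and $\xi^{\e_n}/\e_n$ converge to $\oO_\infty$ in law and in $\Wp$.
\end{prop}

\begin{proof}
Convergence in law together with uniform integrability of the $p$-th powers implies that the limit has a $p$-th moment and that convergence holds in $\Wp$. See \cite[Theorem 6.9]{Vi2}, applied with the metric $|\cdot|^p$ if $p<1$. By Proposition~\ref{p:ui} it thus suffices to prove convergence in law.

Fix $T>0$ and drop the index $n$ from $\e_n$. For $s\in[0,T]$ put $Z_s=D^\e_{t_n-T+s}$, $u_s=\vp_{t_n-T+s}$ and $\tilde L_s=L_{t_n-T+s}-L_{t_n-T}$. Then $\sup_s|u_s|\to0$ as $n\to\infty$. Let
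\[
O_s=e^{-Qs}Z_0+\int_0^se^{-Q(s-s')}\sigma(0)\,\ud\tilde L_{s'}.
\]
By Proposition~\ref{p:ui} the vectors $Z_0$ are tight, and hence so is $\sup_{s\le T}|O_s|$. We have $Z_s-O_s=-\int_0^sQ(Z_{s'}-O_{s'})\,\ud s'+\mathcal R_s$, where
\[
\mathcal R_s=-\int_0^s\Big(\frac{b(u_{s'}+\e Z_{s'})-b(u_{s'})}{\e}-QZ_{s'}\Big)\ud s'
+\int_0^s\big(\sigma(u_{s'}+\e Z_{s'-})-\sigma(0)\big)\ud\tilde L_{s'}.
\]
Fix $N$ and let $\tau=T\wedge\inf\{s:|Z_s|>N\}$. Up to time $\tau$ both integrands are bounded by a deterministic sequence tending to $0$, because $Db$ and $\sigma$ are continuous at $0$. The process $\tilde L$ is the sum of a square integrable martingale and a process of finite variation, with laws independent of $n$. By Doob's inequality, $\sup_{s\le\tau}|\mathcal R_s|\to0$ in probability. By Gr\"onwall's lemma, so does $\sup_{s\le\tau}|Z_s-O_s|$.

On $\{\tau<T\}$ we have $|Z_\tau|\ge N$. Therefore
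\[
\limsup_n\PP(\tau<T)\le\limsup_n\PP\big(\sup_{s\le T}|O_s|\ge N-1\big),
\]
which tends to $0$ as $N\to\infty$. It follows that $D^\e_{t_n}-O_T\to0$ in probability.

Now $O_T-e^{-QT}Z_0$ has the law of $\int_0^Te^{-Qs}\sigma(0)\,\ud L_s$, and $\limsup_n\EE|Z_0|^p\le C$ with $C$ independent of $T$. Letting $T\to\infty$ gives $D^{\e_n}_{t_n}\to\oO_\infty$ in law. The same argument with $u\equiv0$ and the stationary process $Z_s=X^\e_s(\xi^\e)/\e$ treats $\xi^\e/\e$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:rate}}
Since the noise is additive, \eqref{eq:SDE} can be solved path by path. Let $\Psi_{s,t}$ be its flow and let $M_{s,t}$ be the Lipschitz constant of the map $\Psi_{s,t}$. Both depend only on the increments of $L$ in $[s,t]$. By Hypothesis~\ref{h:super}, the distance $\Delta$ between two solutions satisfies $\dot\Delta\le K_*\Delta-c\Delta^k$. As $k>1$, there is a deterministic $R_1$ with
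\begin{equation}\label{eq:down}
M_{s,t}\le e^{K_*(t-s)},\qquad |\Psi_{s,s+1}(y)-\Psi_{s,s+1}(y')|\le R_1\quad\text{for all }y,y'.
\end{equation}
Fix $\lambda_2\in(\lambda,\lambda_1)$. Lemma~\ref{l:contr} gives, for small $\e$,
\begin{equation}\label{eq:M}
\EE M_{s,t}^p\le Ce^{-p\lambda_2(t-s)}\qquad\text{for all }0\le s\le t.
\end{equation}
An invariant probability measure exists by Proposition~\ref{p:ui} with $\kappa=1$. It is unique, because any two solutions are at distance at most $R_1M_{1,t}$ at time $t\ge1$.

Let $\bar X_s=\Psi_{0,s}(\xi^\e)$, which is stationary, and let $Y_s=\bar X_s+\vp_s$. Since $\Wp(Y_t,\mu^\e)=\Phi_p(\vp_t;\xi^\e)$, the triangle inequality reduces the theorem to the bound
\begin{equation}\label{eq:goal}
\|X^\e_t(x)-Y_t\|_p\le C\big(\e^{1\wedge(p_*/p)}e^{-\lambda t}\big)^{1\wedge p}.
\end{equation}
Let $n=\lceil t\rceil$, $s_j=j\wedge t$ for $0\le j\le n$, and $N_j=1\wedge\sup_{s\in[s_j,s_{j+1}]}|\bar X_s|$.

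\smallskip\noindent\emph{Step 1: the size of $N_j$.}
We have $|b(y)|\le C|y|$ on the unit ball. Gr\"onwall's lemma, applied up to and including the exit time from that ball, gives $N_0\le C(|\xi^\e|+\e\sup_{s\le1}|L_s|)$. Put $p'=p\wedge p_*$. Then $\EE\sup_{s\le1}|L_s|^{p'}<\infty$ by \cite[Theorems 25.3 and 25.18]{Sa}, and $\EE|\xi^\e|^{p'}\le C\e^{p'}$ by Proposition~\ref{p:ui}. By stationarity,
\begin{equation}\label{eq:N}
\EE N_j^p\le\EE N_0^{p'}\le C\e^{p\wedge p_*}.
\end{equation}

\noindent\emph{Step 2: the error in one step.}
For $s\in[s_j,s_{j+1}]$ let $\eta_s=\Psi_{s_j,s}(Y_{s_j})-Y_s$. We claim that
\begin{equation}\label{eq:step}
|\eta_s|\le CN_j|\vp_{s_j}|.
\end{equation}
We have $|\vp_s|\le e^{K_*}|\vp_{s_j}|$ and $\eta_s=\Psi_{s_j,s}(\bar X_{s_j}+\vp_{s_j})-\Psi_{s_j,s}(\bar X_{s_j})-\vp_s$. So \eqref{eq:down} gives $|\eta_s|\le2e^{K_*}|\vp_{s_j}|$, which proves the claim when $N_j=1$. If $N_j<1$, we use $\eta_{s_j}=0$ and
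\[
\dot\eta=-\big(b(Y+\eta)-b(Y)\big)-\big(b(\bar X+\vp)-b(\bar X)-b(\vp)+b(0)\big).
\]
Since $b\in\mathcal C^2$, $|\bar X|\le1$ and $\vp$ is bounded, the second bracket has norm at most $C|\bar X||\vp|$. Hence $\frac{\ud}{\ud s}|\eta|\le K_*|\eta|+CN_j|\vp_{s_j}|$, and \eqref{eq:step} follows.

\smallskip\noindent\emph{Step 3: summation.}
Since $Y_0=x+\xi^\e$,
\[
X^\e_t(x)-Y_t=\big(\Psi_{0,t}(x)-\Psi_{0,t}(x+\xi^\e)\big)+\sum_{j=0}^{n-1}\big(\Psi_{s_j,t}(Y_{s_j})-\Psi_{s_{j+1},t}(Y_{s_{j+1}})\big).
\]
By \eqref{eq:down} the first term has norm at most $M_{1,t}\min(e^{K_*}|\xi^\e|,R_1)\le CM_{1,t}N_0$. By \eqref{eq:step} the $j$-th summand has norm at most $CM_{s_{j+1},t}N_j|\vp_{s_j}|$.

The variables $M_{s_{j+1},t}$ and $N_j$ are independent, and $|\vp_s|\le Ce^{-\lambda_2s}$ by Lemma~\ref{l:flow}. By \eqref{eq:M} and \eqref{eq:N}, each of the $n+1$ terms has $\|\cdot\|_p$ at most $C(\e^{1\wedge(p_*/p)}e^{-\lambda_2t})^{1\wedge p}$. The functional $\|\cdot\|_p$ is subadditive and $\lambda_2>\lambda$, so \eqref{eq:goal} follows. The last sentence of the theorem is Lemma~\ref{l:shift}.b). \qed

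\subsection{Proof of Theorem~\ref{t:window} and Corollary~\ref{c:mom}}
Existence follows from Proposition~\ref{p:ui}, applied in case (B) with $\kappa=1$ and exponent $p_*$. Let $\e\to0$ along a sequence, let $r$ vary in a bounded set, and put $t=\ft^x_\e+r$ and $u_\e=\vp_t/\e$. We have $e^{-\fq t}=\e|\ln\e|^{1-\ell}e^{-\fq r}$ and $t\sim|\ln\e|/\fq$. So Lemma~\ref{l:flow} yields
\begin{equation}\label{eq:u}
u_\e=\Lambda^x(r)v(t)+o(1).
\end{equation}
By Lemma~\ref{l:shift}.a), \eqref{eq:main} follows once we show that
\begin{equation}\label{eq:red}
\e^{-(1\wedge p)}\Wp(X^\e_t(x),\mu^\e)-\Phi_p(u_\e)\to0.
\end{equation}

In case (A), the first term equals $\Wp(u_\e+D^\e_t,\xi^\e/\e)$. It differs from $\Phi_p(u_\e)$ by at most $\Wp(D^\e_t,\oO_\infty)+\Wp(\xi^\e/\e,\oO_\infty)$, which tends to $0$ by Proposition~\ref{p:first}.

In case (B), we have $1\wedge(p_*/p)+\lambda_1/\fq>1$. Choose $\lambda<\lambda_1$ such that $\chi:=1\wedge(p_*/p)+\lambda/\fq-1>0$. Since $e^{-\lambda t}\le C\e^{\lambda/\fq}$, Theorem~\ref{t:rate} gives
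\[
\big|\e^{-(1\wedge p)}\Wp(X^\e_t(x),\mu^\e)-\Phi_p(u_\e;\xi^\e/\e)\big|\le C\e^{\chi(1\wedge p)}.
\]
Proposition~\ref{p:first} with exponent $p_*$ shows that $\xi^\e/\e\to\oO_\infty$ in law. As $u_\e$ is bounded, Lemma~\ref{l:shift}.c) gives \eqref{eq:red}.

The limits \eqref{eq:window} follow from \eqref{eq:main}, the bounds $c\le|v|\le C$ and Lemma~\ref{l:shift}.a) and d). Finally, in case (A) we have
\[
\big|\,\|X^\e_t(x)/\e\|_p-\|u_\e+\oO_\infty\|_p\big|\le\Wp(D^\e_t,\oO_\infty)\to0,
\]
and \eqref{eq:u} gives the corollary. \qed

\subsection{Proof of Theorem~\ref{t:profile}}
The time $\ft^x_\e$ is continuous in $\e$ and tends to infinity as $\e\to0$. By \eqref{eq:main} and the continuity of $\Phi_p$, for fixed $r$ the accumulation points of the left side of \eqref{eq:main} are exactly the numbers $\Phi_p(\Lambda^x(r)u)$ with $u\in\omega(x)$. Since $\Lambda^x$ maps $\RR$ onto $(0,\infty)$, this proves (1).

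If $\Phi_p(su)=\Phi_p(su')$ for all $s>0$, then dividing by $s^{1\wedge p}$ and using Lemma~\ref{l:shift}.d) gives $|u|=|u'|$. Conversely, $\Phi_p$ is radial if $p\ge1$, by Lemma~\ref{l:shift}.b), and also if $\oO_\infty$ is rotationally invariant. This proves (2).

For (3), note that $|v(t)|^2=\sum_{j,j'}e^{i(\theta_j-\theta_{j'})t}\ip{v_j}{v_{j'}}_{\mathbb C^d}$. Distinct exponentials are linearly independent, so this function is constant exactly when \eqref{eq:alg} holds. \qed

\appendix

\section{\textbf{Invariant measures and uniform integrability}}\label{a:lyap}

Here Hypotheses~\ref{h:stab}, \ref{h:conf} and~\ref{h:mom} are in force. For a function $F(t,y)$ we write $\cD F=\partial_tF-\ip{b}{\nabla F}$.

\subsection{A Lyapunov function along the orbit}

\begin{lem}\label{l:G}
Let $x\in\RR^d$ and $\vp_t=X^0_t(x)$. There are $\lambda>0$ and a continuous $G:[0,\infty)\times\RR^d\to[0,\infty)$ with $G(t,\vp_t)=0$, of class $\mathcal C^{1,2}$ on $\{y\ne\vp_t\}$, such that on this set
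\begin{itemize}
\item[(i)] $G(t,y)\ge c|y-\vp_t|$;
\item[(ii)] $\cD G\le-\lambda\,(G\wedge G^\kappa)$;
\item[(iii)] $|\partial_eG|\le C$ and $|\partial_e^2G|\le C(1+1/G)$ for all unit vectors $e\in\cE$.
\end{itemize}
If $x=0$, then $G$ can be chosen independent of $t$.
\end{lem}

\begin{proof}
Take $P,\lambda',\rho$ as in \eqref{eq:local}. We use the converse Lyapunov theorem \cite{Ku,Ma}: since $b$ is locally Lipschitz and $0$ is globally asymptotically stable, there is a smooth $U\ge0$ with $U(0)=0$, $U(y)\to\infty$ as $|y|\to\infty$, and $U>0$, $\ip{b}{\nabla U}>0$ away from $0$. Fix a smooth $h:\RR\to[0,\infty)$ with $h=0$ on $(-\infty,0]$, $h'>0$ on $(0,\infty)$ and $h'=1$ on $[1,\infty)$.

\smallskip\noindent\emph{Step 1: away from the origin.}
Choose $u_0$ with $0<u_0<\min_{|y|\ge\rho}U$. Choose $v_0\ge1$ larger than the maximum of $V$ on a ball which contains the orbit $(\vp_t)_{t\ge0}$ and the set $\{|y|\le R+3\rho\}$. Put $H_1=h(U-u_0)$ and $H_2=h(V-v_0)$. Then $\ip{b}{\nabla H_i}\ge0$ everywhere. Moreover $H_1>0$ and $\ip{b}{\nabla H_1}>0$ on $\{|y|\ge\rho\}$, while $H_2\ge cV$ and $\ip{b}{\nabla H_2}\ge cV^\kappa$ on $\{V\ge v_0+1\}$.

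Let $\chi_2$ be a smooth, compactly supported function with values in $[0,1]$ which equals $1$ on the compact set $\{V\le v_0+1\}$. Put $H=\chi_2H_1+A_2H_2$. For large $A_2$, the term $A_2\ip{b}{\nabla H_2}$ is at least $2H_1|\ip{b}{\nabla\chi_2}|$. Consequently:
\begin{itemize}
\item $H=0$ on a ball $\{|y|\le\rho_0\}$ with $0<\rho_0\le\rho$;
\item $H\ge0$ and $\ip{b}{\nabla H}\ge0$ everywhere, with strict inequalities on $\{|y|\ge\rho\}$;
\item $H-A_2V$ is constant outside a compact set.
\end{itemize}

\noindent\emph{Step 2: large times.}
Choose $t_0$ with $|\vp_t|\le\rho_0/2$ for $t\ge t_0$. Let $\chi_1$ be smooth with values in $[0,1]$, equal to $1$ on $\{|y|\le2\rho\}$ and to $0$ on $\{|y|\ge3\rho\}$. For $t\ge t_0$ set
\[
G_1(t,y)=\chi_1(y)|y-\vp_t|_P+A_1H(y).
\]
By \eqref{eq:local}, $\cD|y-\vp_t|_P\le-\lambda'|y-\vp_t|_P$ on the support of $\chi_1$. On the support of $\nabla\chi_1$ the function $\ip{b}{\nabla H}$ has a positive minimum. Hence, for large $A_1$,
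\[
\cD G_1\le-\lambda'\chi_1|y-\vp_t|_P-\tfrac12A_1\ip{b}{\nabla H}.
\]
For $|y|\le\rho_0$ the right side equals $-\lambda'G_1$. On any annulus $\rho_0\le|y|\le R'$ it is at most $-c$, and $c\le G_1\le C$ there, uniformly in $t\ge t_0$. For large $|y|$ it is at most $-cV^\kappa$, and $G_1$ is comparable to $V$. So $G_1$ satisfies (i) and (ii) for $t\ge t_0$.

\smallskip\noindent\emph{Step 3: bounded times.}
For $t\ge0$ set $G_0(t,y)=\chi_2(y)|y-\vp_t|_P+H_2(y)$. Considering $\{V\le v_0+1\}$ and its complement separately, we see that $G_0$ satisfies (i). Since $b$ is locally Lipschitz and $\cD H_2\le0$, we have $\cD G_0\le C|y-\vp_t|\le CG_0$. For $t\ge t_0$, inspection of the three regions in Step 2 shows that $cG_0\le G_1\le CG_0$. We may therefore choose $A_4$, and then $A_3$, such that $\tilde G_0=A_3e^{-A_4t}G_0$ satisfies $\cD\tilde G_0\le-\tilde G_0$, and $\tilde G_0\ge G_1$ for $t\in[t_0,t_0+1]$.

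Let $\vartheta$ be smooth and nonincreasing, with $\vartheta=1$ on $[0,t_0]$ and $\vartheta=0$ on $[t_0+1,\infty)$. Define
\[
G=\vartheta(t)\tilde G_0+(1-\vartheta(t))G_1.
\]
The additional term $\vartheta'(\tilde G_0-G_1)$ in $\cD G$ is nonpositive, and $\tilde G_0$, $G_1$, $G$ are comparable on $[t_0,t_0+1]$. This gives (i) and (ii).

The derivatives of $H$ and $H_2$ of order one and two along $\cE$ are bounded. Hence $|\partial_eG|\le C$ and $|\partial^2_eG|\le C(1+|y-\vp_t|^{-1})$. As $G\le C|y-\vp_t|$ when $|y-\vp_t|\le1$, this gives (iii). If $x=0$, take $t_0=0$ and $G=G_1$.
\end{proof}

\subsection{Generator estimates}
The space-time generator of \eqref{eq:SDE} is $\cA^\e=\cD+\cN^\e$, where, with $\sigma=\sigma(y)$,
\[
\cN^\e F=\e\ip{\sigma a}{\nabla F}+\tfrac{\e^2}2\operatorname{tr}(\sigma\Sigma\sigma^*\nabla^2F)
+\int\big(F(t,y+\e\sigma z)-F(t,y)-\e\ip{\sigma z}{\nabla F}\ind_{\{|z|\le1\}}\big)\nu(\ud z).
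\]
Let $\e\le1$, $S=G/\e$ and $q=p+1-\kappa$, so that $p\le q\le p_*$. By (iii) there is $B\ge1$ with
\[
|S(t,y+\e\sigma(y')z)-S(t,y)|\le B|z|\qquad\text{for all }t,y,y',z.
\]
Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. For $m\in\{p,q\}$ and $K\ge K_0:=4B$ put
\[
f(s)=s^m\zeta(s/K),\qquad F_{m,K}=f(S).
\]
This function is $\mathcal C^{1,2}$ everywhere, since it vanishes near the orbit.

\begin{lem}\label{l:gen}
With $C$ independent of $K$ and $\e$,
\begin{align}
\cD F_{m,K}&\le-\lambda m\,F_{m,K}\,(1\wedge G^{\kappa-1}),\label{eq:DF}\\
\cN^\e F_{m,K}&\le CS^{(m-1)_+}\ind_{\{S\ge K/2\}}+C\int_{|z|>K/(2B)}|z|^m\nu(\ud z).\label{eq:NF}
\end{align}
\end{lem}

\begin{proof}
Inequality \eqref{eq:DF} follows from (ii) and $sf'(s)\ge mf(s)$.

For $j=1,2$ we have $|f^{(j)}(s)|\le Cs^{m-j}\ind_{\{s\ge K\}}$. By (iii), for unit vectors $e\in\cE$,
\[
\e|\partial_eF_{m,K}|+\e^2|\partial_e^2F_{m,K}|\le C\big(S^{m-1}+S^{m-2}+S^{m-1}(\e+S^{-1})\big)\ind_{\{S\ge K\}}\le CS^{m-1}\ind_{\{S\ge K\}}.
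\]
Along a jump with $|z|\le1$, the value of $S$ changes by at most $B\le K/4$. It stays below $K$ if initially $S<K/2$, and otherwise it stays in $[S/2,2S]$. By Taylor's formula, the drift, diffusion and small jump parts of $\cN^\e F_{m,K}$ are together at most $CS^{m-1}\ind_{\{S\ge K/2\}}$.

A jump with $|z|>1$ increases $F_{m,K}$ by at most $f(S+B|z|)-f(S)$. If $S\ge K/2$, this is at most $C|z|^m$ when $m\le1$, and at most $C(S^{m-1}|z|+|z|^m)$ when $m>1$. If $S<K/2$, it vanishes unless $B|z|>K/2$, and then it is at most $(2B|z|)^m$. Integrating against $\nu$ gives \eqref{eq:NF}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:ui}}
Let $F$ be one of the functions $F_{m,K}$, and suppose that $\cA^\e F\le-\theta F+g_1-g_2$ with $\theta\ge0$ and $g_1,g_2\ge0$. It\^o's formula, localization and Fatou's lemma give, for a solution $X$ started at $y$,
\begin{equation}\label{eq:dynkin}
\EE F(t,X_t)+\int_0^te^{-\theta(t-s)}\EE g_2(s,X_s)\,\ud s\le e^{-\theta t}F(0,y)+\int_0^te^{-\theta(t-s)}\EE g_1(s,X_s)\,\ud s.
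\end{equation}

\noindent\emph{Step 1: two drift inequalities.}
Put
\[
W=S^q(1\wedge G^{\kappa-1})=\min(S^q,\e^{\kappa-1}S^p).
\]
If $\kappa=1$, then $S^{(q-1)_+}/W=S^{-(1\wedge q)}$. If $\kappa<1$ and $S\ge1$, then $S^{(q-1)_+}/W\le\max(S^{-(1\wedge q)},\e^{1-\kappa})$, because $(q-1)_+\le p$. In both cases Lemma~\ref{l:gen} shows that $\cN^\e F_{q,K_0}\le\frac12\lambda qW$ when $S$ exceeds a fixed constant and $\e$ is small. Therefore, for small $\e$,
\begin{equation}\label{eq:drift1}
\cA^\e F_{q,K_0}\le C-cW.
\end{equation}
Next let $\eta_\e=\e^{1-\kappa}$ if $\kappa<1$, and $\eta_\e=0$ if $\kappa=1$. On $\{G>1\}$ we have $S^p=\e^{1-\kappa}W$. Lemma~\ref{l:gen} with $m=p$ therefore gives
\begin{equation}\label{eq:drift2}
\cA^\e F_{p,K}\le-\lambda pF_{p,K}+\lambda p\,\eta_\e W+\delta_K(1+S^p),
\end{equation}
where $\delta_K=CK^{-(1\wedge p)}+C\int_{|z|>K/(2B)}|z|^p\nu(\ud z)$ tends to $0$ as $K\to\infty$.

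\smallskip\noindent\emph{Step 2: invariant measures.}
Use the time-independent function $G$ belonging to $x=0$. Both $F_{q,K_0}$ and $W$ tend to infinity with $|y|$. Hence \eqref{eq:drift1} excludes explosion from any starting point. The semigroup then preserves bounded continuous functions, since the coefficients are locally Lipschitz. By \eqref{eq:dynkin},
\[
\frac1T\int_0^T\EE W(X^\e_t(y))\,\ud t\le C+\frac{CF_{q,K_0}(y)}{T},
\]
and the Krylov-Bogoliubov argument produces an invariant probability measure.

Let $\mu^\e$ be any such measure. For $N>0$ the last bound gives $\mu^\e(W\wedge N)\le\mu^\e\big(N\wedge(C+CF_{q,K_0}/T)\big)$. Letting $T\to\infty$ and then $N\to\infty$ yields $\mu^\e(W)\le C$. As $S^p\le1+W$, also $\mu^\e(S^p)\le C$. We may now integrate \eqref{eq:dynkin} for \eqref{eq:drift2} against $\mu^\e$, which gives
\begin{equation}\label{eq:uimu}
\mu^\e(F_{p,K})\le C(\eta_\e+\delta_K).
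\end{equation}

\noindent\emph{Step 3: the process started at $x$.}
Use the function $G$ belonging to $x$, so that $F_{m,K}(0,x)=0$. Below, all functions are evaluated at $(t,X^\e_t(x))$ with $t\le|\ln\e|^2$. By \eqref{eq:drift1} and \eqref{eq:dynkin}, $\EE W\le\EE S^q\le C(1+t)$. Hence
\[
\eta_\e\,\EE W\le\bar\eta_\e:=C\eta_\e(1+|\ln\e|^2),\qquad\text{and}\qquad\bar\eta_\e\to0.
\]
Fix $K_1\ge K_0$ with $\delta_{K_1}\le\lambda p/2$. Since $S^p\le F_{p,K_1}+(2K_1)^p$, inequality \eqref{eq:drift2} implies
\[
\cA^\e F_{p,K_1}\le-\tfrac12\lambda pF_{p,K_1}+\lambda p\,\eta_\e W+C.
\]
By \eqref{eq:dynkin}, $\EE S^p\le C$. Inserting this into \eqref{eq:dynkin} for \eqref{eq:drift2}, now with arbitrary $K\ge K_0$, we get
\begin{equation}\label{eq:uix}
\EE F_{p,K}\le C(\bar\eta_\e+\delta_K).
\end{equation}
Finally, $S^p\ind_{\{S\ge2K\}}\le F_{p,K}$, and $|y-\vp_t|/\e\le CS$ by (i). The proposition follows from the bounds on $S^p$ together with \eqref{eq:uimu} and \eqref{eq:uix}. \qed

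\section{\textbf{Contraction of the stochastic flow}}

\begin{lem}\label{l:contr}
Assume Hypotheses~\ref{h:stab} and~\ref{h:super}, and let $L$ be any L\'evy process. For $p>0$ and $\lambda\in(0,\lambda_1)$ there are $C,\e_0>0$ such that $\EE M_{s,t}^p\le Ce^{-p\lambda(t-s)}$ for all $\e\le\e_0$ and $0\le s\le t$.
\end{lem}

\begin{proof}
Take $\lambda'\in(\lambda,\lambda_1)$ and the corresponding $P,\rho$ from \eqref{eq:local}. Let $R_1$ be as in \eqref{eq:down}. Choose $T_0>1$ such that $|X^0_s(y)|\le\rho$ whenever $s\ge T_0-1$ and $|y|\le R_1+1$. Let $C_P$ be the ratio of the largest to the smallest value of $|\cdot|_P$ on the unit sphere. Choose $T>T_0$ with
\[
C_Pe^{K_*T_0}e^{-\lambda'(T-T_0)}\le\tfrac12e^{-\lambda T}.
\]
Consider the event $\Omega_\e=\{\sup_{s\le T}|\e L_s|\le h\}$, where $h>0$ is small.

By Gr\"onwall's lemma, solutions depend continuously on the forcing in the supremum norm, uniformly over compact sets of initial points. So if $h$ is small enough, independently of $\e$, the following holds on $\Omega_\e$. First, $|\Psi_{0,1}(0)|\le1$, and hence $|\Psi_{0,1}(y)|\le R_1+1$ for \emph{all} $y$ by \eqref{eq:down}. Second, $|\Psi_{1,s}(y')-X^0_{s-1}(y')|\le\rho$ for all $|y'|\le R_1+1$ and $s\in[1,T]$.

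Thus on $\Omega_\e$ every solution stays in $\{|y|\le2\rho\}$ during $[T_0,T]$. By \eqref{eq:down} on $[0,T_0]$ and \eqref{eq:local} on $[T_0,T]$, we get $M_{0,T}\le\frac12e^{-\lambda T}$ on $\Omega_\e$. Since $\PP(\Omega_\e)\to1$, for small $\e$ we have
\[
\EE M_{0,T}^p\le2^{-p}e^{-p\lambda T}+e^{pK_*T}\,\PP(\Omega_\e^c)\le e^{-p\lambda T}.
\]
Lipschitz constants are submultiplicative, and those of consecutive blocks of length $T$ are independent and identically distributed. An incomplete last block contributes a factor of at most $e^{K_*T}$. This proves the lemma.
\end{proof}

\section{\textbf{Auxiliary proofs}}\label{a:aux}

\begin{proof}[Proof of Lemma~\ref{l:shift}]
Item a) follows from the triangle inequality and the coupling $(u+Y,u'+Y)$.

For b), let $u\ne0$ and let $f_N(y)$ be $\ip{y}{u}/|u|$ truncated at $\pm N$. This function is bounded and $1$-Lipschitz, so $\Phi_p(u;Y)\ge\EE[f_N(u+Y)-f_N(Y)]$. The right side tends to $|u|$ by dominated convergence. This proves b), and also c) and d) for $p\ge1$.

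Let $p<1$. By Kantorovich-Rubinstein duality \cite[Theorem 1.14]{Vi1}, which needs no moments,
\[
\Phi_p(u;Y)=\sup_f\EE[f(u+Y)-f(Y)],
\]
where $f$ ranges over the bounded functions with $|f(y)-f(y')|\le|y-y'|^p$. The function $g=f(u+\cdot)-f$ satisfies $|g(y)-g(y')|\le2(|y-y'|\wedge|u|)^p$. So for any $Y,Y'$ on a common probability space,
\[
|\Phi_p(u;Y)-\Phi_p(u;Y')|\le2\,\EE\big[(|Y-Y'|\wedge|u|)^p\big].
\]
Skorokhod's representation now gives c), and the choice $Y'=0$ gives d).

For e) we follow the mirror argument of \cite{HS}. Assume that $u$ points along the first axis, and let $\varrho_\pm$ be the densities of $Y\pm u/2$. The difference $\varrho_+-\varrho_-$ is odd in $y^1$ and nonnegative for $y^1>0$. Leaving the common mass in place and reflecting the rest in $\{y^1=0\}$ costs
\[
\int_{y^1>0}(2y^1)^p(\varrho_+-\varrho_-)\,\ud y=\int f\,(\varrho_+-\varrho_-)\,\ud y,\qquad f(y)=\tfrac12g_p(2y^1).
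\]
By concavity of $s\mapsto s^p$ we have $|f(y)-f(y')|\le|y-y'|^p$. Use the truncations of $f$ at $\pm N$ in the dual formula and let $N\to\infty$. Monotone convergence shows that the above cost is optimal, and dominated convergence shows that it equals $\EE[f(Y+u/2)-f(Y-u/2)]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:flow}]
By \eqref{eq:local}, $\vp_t=O(e^{-\lambda't})$ for every $\lambda'<\lambda_1$. Since $|b(y)|\le C|y|$ along the orbit, also $|\vp_t|\ge ce^{-Ct}$. Hence $\fq=\sup\{s:\vp_t=O(e^{-st})\}$ lies in $[\lambda_1,\infty)$.

Choose $\fq'\in(\fq,(1+\beta)\fq)$ which is not the real part of an eigenvalue of $Q$. Then $\dot\vp_t=-Q\vp_t+h(t)$ with $h(t)=O(|\vp_t|^{1+\beta})=O(e^{-\fq't})$. Let $\Pi_-$ and $\Pi_+$ be the spectral projections of $Q$ for real parts below and above $\fq'$. Put $y=\Pi_-x+\int_0^\infty e^{Qs}\Pi_-h(s)\,\ud s$. Variation of constants gives
\[
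\vp_t-e^{-Qt}y=-\int_t^\infty e^{Q(s-t)}\Pi_-h(s)\,\ud s+e^{-Qt}\Pi_+x+\int_0^te^{-Q(t-s)}\Pi_+h(s)\,\ud s=O(e^{-\fq't}).
\]
By the definition of $\fq$ we have $y\ne0$. Decompose $y=\sum_\zeta y_\zeta$ into generalized eigenvectors, so that
\[
e^{-Qt}y=\sum_\zeta\sum_{n\ge0}e^{-\zeta t}\frac{(-t)^n}{n!}(Q-\zeta)^ny_\zeta.
\]
Among the nonzero terms keep those with the smallest $\operatorname{Re}\zeta$, and among these the ones with the largest $n=\ell-1$. Their coefficients $v_j$ are eigenvectors for distinct eigenvalues. They are therefore linearly independent, which gives $c\le|v(t)|\le C$. The smallest real part is below $\fq'$, so it must equal $\fq$. Since $y$ and $Q$ are real, so is $v(t)$.

If $b\in\mathcal C^2$, Hartman's theorem \cite{Ha} states that near $0$ the flow is conjugate to $e^{-Qt}$ by a $\mathcal C^1$ diffeomorphism. Such a conjugacy preserves decay rates. So near $0$ the set $\{x:\fq^x>\lambda_1\}$ lies in the $\mathcal C^1$ image of a proper subspace, and is null. The whole set is contained in the union of the preimages of this null set under the local diffeomorphisms $X^0_n$, $n\in\mathbb N$.
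\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:sharp}]
Here $\e$ is fixed and constants may depend on it. Let $\mu$ be invariant with a finite $p$-th moment. We prove the implication
\begin{equation}\label{eq:boot}
s\in[0,1-\kappa],\quad\int_{|z|>1}|z|^s\nu(\ud z)<\infty\quad\Longrightarrow\quad\int_{|z|>1}|z|^{p+s}\nu(\ud z)<\infty.
\end{equation}
The premise holds for $s=0$. Replacing $s$ by $\min(p+s,1-\kappa)$ finitely many times then proves the proposition.

Let $m=p+s$ and $J(y)=\sqrt{1+|y|^2}$. With $\zeta$ as in Appendix~\ref{a:lyap}, put
\[
F_N(y)=\int_0^{J(y)}mw^{m-1}(1-\zeta(w/N))\,\ud w,\qquad N\ge1.
\]
This function is smooth and constant outside a compact set. So $\cA^\e F_N$ is bounded, and $\mu(\cA^\e F_N)=0$ by invariance. We have $|\nabla F_N|+|\nabla^2F_N|\le CJ^{m-1}$ uniformly in $N$. Hence all parts of $\cA^\e F_N$ other than the large jump integral are bounded in absolute value by $CJ^{m-1+\kappa}\le CJ^p$. For the large jumps,
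\[
F_N(y)-F_N(y+\e z)\le J(y)^m-(J(y)-\e|z|)_+^m\le CJ(y)^m\Big(1\wedge\frac{|z|}{J(y)}\Big)\le CJ(y)^p|z|^s.
\]
The right side is integrable for $\mu(\ud y)\,\ind_{\{|z|>1\}}\nu(\ud z)$. Fatou's lemma as $N\to\infty$ therefore gives
\[
\int\int_{|z|>1}\big(J(y+\e z)^m-J(y)^m\big)\,\nu(\ud z)\,\mu(\ud y)<\infty.
\]
The inner integral is thus finite for some $y$, which proves \eqref{eq:boot}.
\end{proof}

\end{document}
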